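# Sphere theorems, exotic spheres and finiteness for weighted sectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the weighted quarter-pinched sphere theorem of Kennard, Wylie and Yeroshkin to the endpoint 1/4, and below 1/4 in even dimensions. When one density gives both curvature bounds, we improve their conclusion from homeomorphism to diffeomorphism. We also answer their motivating question: every twisted sphere has positive weighted sectional curvature, including those with no metric of positive scalar curvature, while negative weighted curvature always yields a negatively curved conformal metric. Finally, we remove the derivative bound on the density from their finiteness theorems.

## 1. Introduction

Manifolds are closed, connected and of dimension $n\ge2$. CROSS means compact rank one symmetric space. For a smooth function $\varphi$ on $(M,g)$, called a density, put $u=e^\varphi$ and $H=\nabla^2u/u$. For orthonormal $U,V$ define
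$$\sec_\varphi(U,V)=\sec(U,V)+H(U,U)=\sec(U,V)+\nabla^2\varphi(U,U)+d\varphi(U)^2 .$$
This is the quantity $\overline{\sec}_\varphi$ of [KWY]. The metric has *positive weighted sectional curvature* (PWSC) if $\sec_\varphi>0$ for some $\varphi$.

For $\kappa,K>0$, call $g$ *$(\kappa,K)$-pinched* if there are densities with
$$\varphi_1\le0\le\varphi_2,\qquad \sec_{\varphi_1}\ge\kappa e^{-4\varphi_1},\qquad \sec_{\varphi_2}\le Ke^{-4\varphi_2}.\tag{1}$$
For a PWSC metric, the pinching constant $\delta$ of [KWY] is the supremum of $\kappa/K$ over all such pairs.

### Previous results

Wylie [W] proved that a simply connected $M$ is homeomorphic to $S^n$ if $\frac14e^{2\operatorname{osc}\varphi}<\sec_\varphi\le e^{-2\operatorname{osc}\varphi}$. Kennard, Wylie and Yeroshkin [KWY] obtained the same conclusion when $\delta>1/4$. They also proved the Preissman and Byers theorems for $\sec_\varphi<0$, and two finiteness theorems that assume a bound on $|d\varphi|$.

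They asked whether positive (negative) weighted curvature implies the existence of a metric of positive (negative) sectional curvature. They also asked whether $C^0$ bounds on the density suffice for finiteness.

Recently, El-Hasan and Pro [EP], using work of Xu [X], proved a homeomorphic sphere theorem for weighted intermediate Ricci curvature under an injectivity radius hypothesis. Li [L] constructed metrics of positive Bakry–Émery *Ricci* curvature on all twisted spheres. To my knowledge, the sectional curvature results above have not been improved, and the two questions have remained open.

### New results

**Theorem A.** There is $\varepsilon(n)>0$ such that the following hold for every simply connected $(M^n,g)$ with PWSC.

1. If $\delta\ge\frac14$, then $M$ is homeomorphic to $S^n$ or isometric to a CROSS.
2. If $n$ is even and $\delta\ge\frac14-\varepsilon(n)$, then $M$ is homeomorphic to $S^n$ or diffeomorphic to a CROSS.
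3. If $\delta\ge1-\varepsilon(n)$, then $M$ is diffeomorphic to $S^n$.

**Theorem B.** Let $0\le m\le4$ and $K>0$. Suppose that
$$\kappa e^{-m\varphi}\le\sec_\varphi\le Ke^{-m\varphi},\qquad \kappa/K>\tfrac14e^{4\operatorname{osc}\varphi}.$$
Then $e^{-\varphi}g$ has positive, pointwise strictly $\frac14$-pinched sectional curvature. Hence $M$ is diffeomorphic to a spherical space form.

The case $m=0$ contains Wylie's hypothesis. The case $m=4$ is (1) with $\kappa/K>1/4$ and $\varphi_2-\varphi_1$ constant. The constant $1/4$ is sharp, as $\mathbb{CP}^2$ shows.

**Theorem C.** For $n\ge3$ and $\varepsilon>0$, every twisted sphere $D^n\cup_fD^n$ has a metric and a density with
$$(1-\varepsilon)e^{-\varphi}\le\sec_\varphi\le(2+\varepsilon)e^{-\varphi}.$$

By Smale's theorem, every homotopy sphere of dimension at least 7 is a twisted sphere. In dimensions $8k+1$ and $8k+2$, $k\ge1$, some of them have no metric of positive scalar curvature [H]. So PWSC does not imply the existence of a metric of positive sectional, or even scalar, curvature.

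Theorem C also shows that the pointwise differentiable sphere theorem fails for $\sec_\varphi$ at every pinching constant below $1/2$. In particular, the oscillation factor in Theorem B cannot be deleted when $m=1$.

**Theorem D.** If $\sec_\varphi<0$ (respectively $\le0$), then $e^{-\varphi}g$ has negative (respectively nonpositive) sectional curvature.

Thus every topological consequence of negative curvature, including the Preissman and Byers theorems, holds in the weighted setting.

**Theorem E.** Each of the following classes contains only finitely many diffeomorphism types.

1. For fixed $n$ and $k,A,D,v>0$: the $n$-manifolds with $\operatorname{diam}\le D$ and $\operatorname{vol}\ge v$ that have densities with $|\varphi_i|\le A$, $\sec_{\varphi_1}\ge-k$ and $\sec_{\varphi_2}\le k$.
2. For fixed even $n$ and $\delta_0>0$: the PWSC $n$-manifolds with $\delta\ge\delta_0$.

Two cases are not settled here. I do not prove A(2) in odd dimensions, nor that $\delta>1/4$ implies diffeomorphism when the two densities are unrelated.

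## 2. Conformal identities: Theorems C and D

For $g$-orthonormal $U,V$, the conformal change formula is
$$e^{2\psi}\sec_{e^{2\psi}g}(U,V)=\sec(U,V)-\nabla^2\psi(U,U)-\nabla^2\psi(V,V)+d\psi(U)^2+d\psi(V)^2-|d\psi|^2.$$
With $\psi=-\varphi/2$ and $\bar g=e^{-\varphi}g$, it becomes
$$e^{-\varphi}\sec_{\bar g}(U,V)=\frac{\sec_\varphi(U,V)+\sec_\varphi(V,U)}2-\frac{d\varphi(U)^2+d\varphi(V)^2+|d\varphi|^2}4.\tag{2}$$
**This proves Theorem D.** Formula (2) is an instance of the familiar curvature identity for dual connections on a statistical manifold.

Next let $g=\sigma^{-2}g_0$ and $u=\tau/\sigma$, where $\sigma,\tau$ are positive functions. Let $U,V$ be $g_0$-orthonormal, and use $g_0$ on the right sides below. Then
$$\sec_g=\sigma^2\sec_{g_0}+\sigma\nabla^2\sigma(U,U)+\sigma\nabla^2\sigma(V,V)-|d\sigma|^2,$$
$$\nabla_g^2u(\sigma U,\sigma U)=\sigma\nabla^2\tau(U,U)-\tau\nabla^2\sigma(U,U)-\sigma\langle d\sigma,du\rangle.$$
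So $Q:=e^\varphi\sec_\varphi(\sigma U,\sigma V)$ is given by
$$Q=\sigma\tau\sec_{g_0}(U,V)+\sigma\nabla^2\tau(U,U)+\tau\nabla^2\sigma(V,V)-\langle d\sigma,d\tau\rangle.\tag{3}$$

**Proof of Theorem C.** We change the cross-section of a long neck slowly, as Farrell and Jones did in negative curvature [FJ]; compare also [L].

Let $h$ be the unit round metric on $S^{n-1}$. Choose a smooth family of metrics $h_s$ with $h_s=h$ for $s\le-1$, with $h_s=f^*h$ for $s\ge1$, and with
$$-\varepsilon/2\le\sec_{h_s}\le1.$$
To obtain it, scale $h$ up to $R^2h$, interpolate linearly to $R^2f^*h$, and scale down. The curvature during the middle stage is $O(R^{-2})$, so a large $R$ works.

On $\mathbb R\times S^{n-1}$ put $g_0=dt^2+h_{t/T}$. Let $\chi\ge0$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\mu>0$ set
$$\sigma=e^{-t}\bigl(1+\mu\chi(t-T)e^{2(t-T)}\bigr),\qquad \tau=e^{t}\bigl(1+\mu\chi(-t-T)e^{-2(t+T)}\bigr).$$
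Write $a=dt(U)^2+dt(V)^2\in[0,1]$. We evaluate (3) on three regions.

* On $|t|\le T$ we have $\nabla^2t=O(1/T)$. The curvature tensor of $g_0$ differs by $O(1/T)$ from that of the product metric with $h_s$ frozen. Hence $\sec_{g_0}(U,V)=(1-a)k+O(1/T)$ for some $k\in[-\varepsilon/2,1]$, and
$$Q=1+a+(1-a)k+O(1/T).$$
* On $T\le|t|\le T+1$, the metric $g_0$ is a unit round cylinder, and $Q=2+O(\mu)$.
* On $|t|\ge T+1$ we also have $\sigma''=\sigma$ and $\tau''=\tau$, so $Q=\sigma\tau-\sigma'\tau'=2$.

Thus $1-\varepsilon\le Q\le2+\varepsilon$ for large $T$ and small $\mu$.

It remains to close the ends. Put $c=\mu e^{-2T}$. Use the coordinate $x=e^t\theta$ near $t=-\infty$ and $y=e^{-t}f(\theta)$ near $t=+\infty$. In these coordinates,
$$(g,u)=\bigl(|dx|^2,\ |x|^2+c\bigr),\qquad (g,u)=\Bigl(\frac{|dy|^2}{(|y|^2+c)^2},\ \frac1{|y|^2+c}\Bigr).$$
Both pairs extend smoothly over the origin, with $u>0$. The resulting manifold is $D^n\cup_fD^n$. ∎

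## 3. A gradient estimate: Theorem B

Let $\gamma(t)=\exp_p(te)$ have unit speed. As in [KWY], put $s(t)=\int_0^tu(\gamma)^{-2}dt$, and denote $s$-derivatives by dots. Let $J$ be the Jacobi field with $J(0)=0$ and $J'(0)=\xi\perp e$, and write $J=u(p)\,u\,Y$. Since $(uY)''=u''Y+u^{-3}\ddot Y$, we get
$$\ddot Y+\mathcal RY=0,\qquad Y(0)=0,\qquad\dot Y(0)=\xi.\tag{4}$$
Here $\mathcal R$ is symmetric, and $\langle\mathcal RE,E\rangle=u^4\sec_\varphi(\gamma',E)$ for unit $E\perp\gamma'$. The usual Rauch and index comparisons apply to (4).

Let $Z$ be the component of $\nabla u$ normal to $\gamma$. Then
$$d\varphi(J)=u(p)\langle Z,Y\rangle,\qquad\langle Z',E\rangle=uH(\gamma',E).\tag{5}$$
So only off-diagonal entries of $H$ enter $Z'$. For orthonormal $U,V$ and $X_\pm=(U\pm V)/\sqrt2$, these entries satisfy
$$2H(U,V)=H(X_+,X_+)-H(X_-,X_-)=\sec_\varphi(X_+,X_-)-\sec_\varphi(X_-,X_+).\tag{6}$$

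**Proof of Theorem B.** Add a constant to $\varphi$ and rescale $g$ so that $\min u=1$ and $K=1$. Put $\eta=\operatorname{osc}\varphi$ and $L=e^\eta$. Then $L^4/4<\kappa\le1$, so $L^2<2$ and $L^2\eta<\log2<3/4$. We claim that $G=u^{m/2}|d\varphi|$ satisfies
$$G^2\le\tfrac{512}{225}L^2\eta.\tag{7}$$

Fix $p$ with $d\varphi(p)\ne0$, and set
$$b=u(p),\qquad a=\sqrt{\eta/(2L^2)},\qquad s_0=b^{m/2-2}a\le a,\qquad r=L^2s_0.$$
Let $\nu$ be the unit vector in the direction of $\nabla u(p)$, and let $\nu'\perp\nu$ be a unit vector. For $0\le\theta\le\pi$ take
$$e=-\cos\theta\,\nu+\sin\theta\,\nu',\qquad\xi=de/d\theta.$$
We will integrate $d\varphi$ along the half circle $\theta\mapsto\exp_p(re)$, whose velocity is $J(r)$.

On each radial geodesic, $s=s(r)$ lies in $[s_0,r]$. Also $0\le\mathcal R\le L^4$ and $L^4r^2\le L^6\eta/2<2$. So there are no conjugate points, and Rauch comparison gives $|Y|\le s$. Integrating (4) twice gives $|Y-s\xi|\le L^4s^3/6$. The function $s-L^4s^3/6$ increases on $[0,r]$, so at $t=r$ we have
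$$\langle Y,\xi\rangle\ge s_0\bigl(1-L^4a^2/6\bigr)=s_0\bigl(1-L^2\eta/12\bigr)\ge\tfrac{15}{16}s_0.$$

Let $N=\max u^{1-m}$. By (5) and (6),
$$Z(0)=b|d\varphi(p)|\sin\theta\;\xi,\qquad|Z(r)-Z(0)|\le\tfrac12(1-\kappa)Nr.$$
Integrating the first identity of (5) over $\theta$ gives
$$\eta\ \ge\ \tfrac{15}8b^2|d\varphi(p)|s_0-\tfrac\pi2(1-\kappa)bNr^2\ =\ \tfrac{15}8G(p)a-\tfrac\pi2(1-\kappa)b^{m-3}NL^4a^2.$$

Since $0\le m\le4$, we have $b^{m-3}N\le L$. Moreover $(1-\kappa)L^3\le\frac14(4-L^4)L^4\le1$. So the subtracted term is at most $2L^2a^2=\eta$. Thus $G(p)\le\frac{16}{15}\eta/a$, which is (7).

It follows that
$$\tfrac74G^2\le4L^2\eta\le2L^2\sinh2\eta=L^4-1<4\kappa-1.$$
In particular $G^2<4$, and $4(\kappa-G^2/2)>1-G^2/4>0$. By (2), at every point
$$\kappa-G^2/2\le u^{m-1}\sec_{\bar g}\le1-G^2/4.$$
Hence $\bar g$ is pointwise strictly $\frac14$-pinched. The diffeomorphism statement follows from Brendle–Schoen [BS1] for $n\ge4$, from Hamilton's theorem for $n=3$, and from Gauss–Bonnet for $n=2$. ∎

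## 4. Estimates for two densities

Let $u_i,H_i,s_i$ be the objects associated with $\varphi_i$, and put $w=u_1/u_2$. In this section dots denote $s_2$-derivatives. Along every geodesic,
$$\dot w=u_1'u_2-u_1u_2',\qquad\ddot w=u_1u_2^3\,(H_1-H_2)(\gamma',\gamma').\tag{8}$$

**Lemma 1.** If (1) holds, then $\kappa\le K$ and $|\varphi_i|\le\frac12\log(K/\kappa)$.

*Proof.* We have $w\le1$, and (8) gives $\ddot w\ge\kappa w^{-3}-Kw$. It suffices to show that $w_0=\min w$ satisfies $w_0^2\ge\kappa/K$. This is clear if $w_0^4\ge\kappa/K$.

Otherwise, start a geodesic at a minimum point. There $\dot w=0$ and $\ddot w>0$. On the maximal interval $(0,s_*)$ where $\dot w>0$, the quantity $\dot w^2+Kw^2+\kappa w^{-2}$ is nondecreasing. As $s\to s_*\le\infty$, the function $w$ tends to some $w_1\in(w_0,1]$, and $\dot w\to0$ along a sequence. Hence
$$Kw_1^2+\kappa w_1^{-2}\ge Kw_0^2+\kappa w_0^{-2}.$$
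Rearranging and dividing by $w_1^2-w_0^2$ gives $Kw_0^2w_1^2\ge\kappa$. ∎

The next proposition replaces the derivative bound assumed in [KWY]. Its key step is a Korn-type inequality obtained from (5).

**Proposition 2.** Suppose $|\varphi_i|\le A$, $\sec_{\varphi_1}\ge-k$, $\sec_{\varphi_2}\le k$ and $\operatorname{inj}\ge i_0>0$. Put $\eta=\operatorname{osc}\varphi_1+\operatorname{osc}\varphi_2$. There are $C$ and $r_0\in(0,\frac1{10}]$, depending only on $n,k,A,i_0$, with the following properties.

(a) $|\varphi_i(x)-\varphi_i(y)|\le Cd(x,y)^{1/2}$.

(b) $|\exp_p^*g-g_p|\le Cr^{1/2}$ on $B(0,r)\subset T_pM$, for all $p$ and all $r\le r_0$.

(c) $\int_M|d\varphi_i|\le C(\eta/R+R)\operatorname{vol}M$ for $0<R\le r_0$.

*Proof.* **Step 1: an integrable majorant.** Put $S=H_1-H_2+2kg$. For orthonormal $U,V$, both $H_2(U,U)$ and $H_2(V,V)$ are at most
$$k-\sec(U,V)\le H_1(U,U)+2k.$$
Hence $S\ge0$ and $H_2(V,V)-H_2(U,U)\le S(U,U)$. Using (6) and the hypotheses, we get
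$$|H_2(U,V)|\le\operatorname{tr}S,\qquad k-S(U,U)\le\sec_{\varphi_2}(U,V)\le k.\tag{9}$$

By (8), $\ddot w\ge-C$ on every complete geodesic. Taylor's formula then gives
$$|dw|\le C(\eta/R+R)\quad\text{for all }R>0.\tag{10}$$
In particular $|dw|\le C$. Integrating (8), we find
$$\int_\gamma S(\gamma',\gamma')\,dt\le C\quad\text{for every geodesic of length at most }1.\tag{11}$$
By (10), it suffices to prove (a) and (c) for $\varphi=\varphi_2$. We use this density from now on.

**Step 2: normal coordinates.** By (9) and (11), $\int\|\mathcal R\|\,ds\le C$ on geodesics of length at most 1. The integral equation $Y(s)=s\xi-\int_0^s(s-z)\mathcal RY(z)\,dz$ gives, for small $s$,
$$|Y-s\xi|\le Cs^2|\xi|,\qquad|J(t)|=u(p)\,u(\gamma(t))\,s(t)\,(1+O(t))\,|\xi|.\tag{12}$$
So we may fix $r_0$ such that $\exp_p$ is uniformly bi-Lipschitz on $B(0,10r_0)$.

**Step 3: a bound for $S$ on balls.** The geodesic flow preserves Liouville measure. For $0\le t\le r$, its time-$t$ image of the unit tangent bundle over $B(x,2r)$ contains the unit tangent bundle over $B(x,r)$. Integrating over $t$ and using (11) gives $r\int_{B(x,r)}\operatorname{tr}S\le C\operatorname{vol}B(x,2r)$. The same argument applies to all of $M$ with $0\le t\le1$. Thus
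$$\int_{B(x,r)}\operatorname{tr}S\le Cr^{n-1}\quad(r\le5r_0),\qquad\int_M\operatorname{tr}S\le C\operatorname{vol}M.\tag{13}$$

**Step 4: a pointwise inequality.** Fix $R\le r_0$ and a point $p$ with $d\varphi(p)\ne0$. Let $\nu$ be the unit vector in the direction of $\nabla u(p)$. On the unit sphere in $T_pM$, put
$$F(e)=\varphi(\exp_pRe),\qquad\xi(e)=\nu-\langle\nu,e\rangle e.$$
The divergence theorem gives $\int dF(\xi)\le C\eta$. On the other hand $Z(0)=|\nabla u(p)|\,\xi$, so (5), (9) and (12) give
$$dF(\xi)\ge C^{-1}R\,|d\varphi(p)|\,|\xi|^2-CR\int_0^R\operatorname{tr}S(\exp_pte)\,dt.$$
Integrating over $e$ yields
$$|d\varphi(p)|\le\frac{C\eta}R+C\int_{B(p,R)}\frac{\operatorname{tr}S(y)}{d(p,y)^{n-1}}\,dy.\tag{14}$$

**Step 5: conclusion.** Integrating (14) over $M$ and using (13) proves (c).

Now take $R=r_0$ and $r\le r_0$. For $y\in B(x,2r_0)$ we have
$$\int_{B(x,r)}d(p,y)^{1-n}\,dp\le Cr^n\bigl(r+d(x,y)\bigr)^{1-n}.$$
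Integrate (14) over $B(x,r)$, and apply (13) on dyadic annuli about $x$. This gives
$$\int_{B(x,r)}|d\varphi|\le Cr^n\log(1/r)\le Cr^{n-1/2}.$$
Morrey's lemma [GT, Theorem 7.19], applied in normal coordinates, gives (a). By (a) and (12), $|J(t)|=t|\xi|(1+O(t^{1/2}))$. Together with the Gauss lemma, this gives (b). ∎

## 5. Finiteness: Theorem E

We use three published results. Numbering in [KWY] refers to the arXiv version.

**(I)** [KWY, Lemmas 4.13 and 4.14]. A $(\kappa,K)$-pinched manifold has $\operatorname{inj}\ge\pi/\sqrt K$ if it is even-dimensional and orientable, or if it is simply connected and $\kappa>K/4$.

**(G)** [KWY, Corollary 4.24]. If $\sec_\varphi\ge-k$, $|\varphi|\le A$, $\operatorname{diam}\le D$ and $\operatorname{vol}\ge v$, then every closed geodesic has length at least $c(n,k,A,D,v)>0$.

**(R)** [CC, Theorem A.1.3]; see also [GV, Corollary 3.1]. There is $\varepsilon_0(n)>0$ with the following property. Suppose that in two closed Riemannian $n$-manifolds, every ball of every radius $t\le r$ is $\varepsilon_0t$-close to the Euclidean $t$-ball in Gromov–Hausdorff distance. If the manifolds are sufficiently Gromov–Hausdorff close, in terms of $n$ and $r$, then they are diffeomorphic.

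Comparison in (4) also gives the following facts for a $(\kappa,K)$-pinched metric:

* A geodesic has no conjugate points while $s_2<\pi/\sqrt K$.
* It has index at least $n-1$ once $s_1>\pi/\sqrt\kappa$.
* Since $s_2\le t\le s_1$, we have $\operatorname{diam}\le\pi/\sqrt\kappa$.

**Proof of Theorem E.** (1) Equation (4) for $\varphi_2$ bounds the conjugate radius from below. By (G) and Klingenberg's lemma, the injectivity radius is bounded below too, so Proposition 2 applies.

Part (b) and the diameter bound make the class precompact in the Gromov–Hausdorff topology. Part (b) also gives the hypothesis of (R) at a uniform scale. Hence there are finitely many diffeomorphism types.

(2) After rescaling, the metric is $(\delta_0/2,1)$-pinched. Lemma 1 bounds both densities, and the diameter is bounded. By (I) and Proposition 2(b), the volume of $M$, or of its orientable double cover, is bounded below. Now apply part (1). ∎

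## 6. Proof of Theorem A

The case $n=2$ is trivial, so assume $n\ge3$. We first show that near pinching $1/4$, both densities must be almost zero unless $M$ is a sphere. The proof applies Klingenberg's lifting argument at one point at a time.

**Lemma 3.** Let $M$ be simply connected, $(\kappa,4)$-pinched, and not homeomorphic to $S^n$. For every $p\in M$ and $i=1,2$, there is a unit-speed geodesic $\gamma$ from $p$ with
$$\int_0^{\pi/2}|u_i(\gamma(t))^{-2}-1|\,dt\le\frac\pi{\sqrt\kappa}-\pi.$$

*Proof.* Among geodesics from $p$, let $\rho$ be the least length at which $s_2=\pi/2$. Let $\ell$ be the greatest length at which $s_1=\pi/\sqrt\kappa$. We claim that $\ell\ge2\rho$.

Suppose not, and choose $\ell'\in(\ell,2\rho)$. Let $\Omega$ be the space of loops $c:[0,1]\to M$ at $p$, and let $\Omega'$ be the subset where $\int|c'|^2<\ell'^2$. Geodesic loops longer than $\ell$ have index at least $n-1\ge2$. Since $\Omega$ is connected, Morse theory shows that $\Omega'$ is connected. Degenerate critical points are handled by the usual perturbation [M, §22].

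Split $c\in\Omega'$ into two halves of equal length, both traversed starting from $p$. Each has length less than $\rho$, and $\exp_p$ is a local diffeomorphism on $B(0,\rho)$. By the Gauss lemma, both halves lift to this ball, starting at $0$.

The endpoints of the lifts depend continuously on $c$ and have the same image. So the set of loops for which they coincide is open and closed. It contains the constant loop, and is therefore all of $\Omega'$. But the halves of a nonconstant geodesic loop lift to distinct rays, so $\Omega'$ contains no such loop.

Thus every nonconstant geodesic loop at $p$ has index at least $n-1$. Then $\Omega$ is $(n-2)$-connected, so $M$ is a homotopy sphere and hence homeomorphic to $S^n$. This contradiction proves the claim.

We now have $\pi\le2\rho\le\ell\le\pi/\sqrt\kappa$. Along geodesics realizing $\ell$ and $\rho$, respectively,
$$\int_0^\ell(u_1^{-2}-1)\,dt=\frac\pi{\sqrt\kappa}-\ell,\qquad\int_0^\rho(1-u_2^{-2})\,dt=\rho-\frac\pi2.$$
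Both integrands are nonnegative, and both right sides are at most $\pi/\sqrt\kappa-\pi$. ∎

**Corollary 4.** Let $M_j^n$ be simply connected and not homeomorphic to $S^n$, with injectivity radii uniformly bounded below. If $M_j$ is $(\kappa_j,4)$-pinched and $\kappa_j\to1$, then $\varphi_{1,j},\varphi_{2,j}\to0$ uniformly.

*Proof.* By Lemma 1 and Proposition 2(a), the densities are uniformly bounded and equicontinuous. Now apply Lemma 3 at each point. ∎

Uniformly small densities can still have large Hessians. To recover unweighted curvature bounds, we pass to a limit space.

**Lemma 5.** Let $M_j^n$ be $(\kappa_j,4)$-pinched, with $\kappa_j\to\kappa>0$ and $\operatorname{inj}\ge\pi/2$. Suppose both densities tend to zero uniformly. Then, along a subsequence, the $M_j$ are all diffeomorphic to one manifold. For every $\varepsilon>0$, this manifold has a metric with $\kappa-\varepsilon\le\sec\le4+\varepsilon$.

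*Proof.* By Proposition 2(b) and the diameter bound, the volumes are bounded and a subsequence converges to a compact length space $X$. By Proposition 2(c), the functions $e_j=|d\varphi_{1,j}|+|d\varphi_{2,j}|$ satisfy $\int e_j\to0$.

Let $r=d(p,\cdot)\le1/2$. The weighted Hessian comparison [KWY, Theorem 4.16], which is the Riccati comparison for (4), states that on $\nabla r^\perp$
$$\partial_r\varphi_2+2u_2^{-2}\cot(2s_2)\ \le\ \nabla^2r\ \le\ \partial_r\varphi_1+u_1^{-2}\sqrt{\kappa_j}\cot(\sqrt{\kappa_j}\,s_1).$$
Put $f_c=(1-\cos(\sqrt c\,r))/c$. Since $u_i\to1$ and $s_i/r\to1$ uniformly, we obtain
$$\nabla^2f_\kappa\le(1-\kappa f_\kappa+e_j+o(1))g_j,\qquad\nabla^2f_4\ge(1-4f_4-e_j-o(1))g_j,\tag{15}$$
uniformly in $p$.

Take $x,y\in X$ with $0<d(x,y)<r_0/2$, and choose $x_j\to x$ and $y_j\to y$. For small $\alpha>0$, consider the vectors $v$ with $|v|<1$ that are based in $B(x_j,\alpha)$ and satisfy $\exp v\in B(y_j,\alpha)$. By Proposition 2(b), they have Liouville measure at least $C^{-1}\alpha^{2n}$. Invariance of this measure gives
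$$\int_{|v|<1}\int_0^1e_j(\exp tv)\,dt\,dv=C(n)\int_{M_j}e_j\longrightarrow0.$$
A diagonal choice therefore gives minimizing geodesics $\gamma_j$ with $\int_{\gamma_j}e_j\to0$ that subconverge to a segment $\gamma$ from $x$ to $y$.

By (15), for every $p\in B(x,1/4)\subset X$, we have
$$f_\kappa''+\kappa f_\kappa\le1,\qquad f_4''+4f_4\ge1$$
along $\gamma$, in the sense of distributions. These are Alexandrov's point-to-side comparisons for curvature $\ge\kappa$ and $\le4$.

If $p$ lies on another segment from $x$ to $y$, the second comparison forces $p\in\gamma$. So short segments are unique, and both comparisons hold along all of them. Short segments also extend, since they are limits of segments in $M_j$ and $\operatorname{inj}M_j\ge\pi/2$.

Thus $X$ is a compact length space with locally extendable geodesics and Alexandrov curvature between $\kappa$ and $4$. Nikolaev's approximation theorem [N] states that such a space is a Lipschitz limit of smooth closed Riemannian manifolds $N_l$ with $\kappa-1/l\le\sec\le4+1/l$.

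The almost isometric charts of Proposition 2(b) pass to $X$. So, for large $l$, the $N_l$ have dimension $n$ and satisfy the hypothesis of (R) at a uniform scale. By (R), $M_j$ is diffeomorphic to $N_l$ for all large $j$ and $l$. ∎

**Proof of Theorem A.**

(1) Suppose $M$ is not homeomorphic to $S^n$. The infimum of the admissible $K$ in (1) is positive by Lemma 1. Rescale $g$ so that it equals 4. The conditions on the two densities in (1) are independent and $\delta\ge1/4$. So there are $\lambda_j\to1$ and $\kappa_j\to1$ such that $\lambda_jg$ is $(\kappa_j,4)$-pinched. By Corollary 4, $u_{i,j}\to1$ uniformly.

Along a unit-speed $g$-geodesic with a parallel unit normal field $E$,
$$u_{1,j}''+\sec(\gamma',E)\,u_{1,j}\ge\lambda_j\kappa_ju_{1,j}^{-3},\qquad u_{2,j}''+\sec(\gamma',E)\,u_{2,j}\le4\lambda_ju_{2,j}^{-3}.$$
Taking distributional limits gives $1\le\sec\le4$. By Berger's rigidity theorem [B1] (see also [BS2]), a simply connected manifold with these bounds is homeomorphic to a sphere or isometric to a CROSS.

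(2) Suppose no $\varepsilon(n)$ works. After rescaling, there are counterexamples $M_j$ that are $(\kappa_j,4)$-pinched with $\kappa_j\to1$. By (I), $\operatorname{inj}M_j\ge\pi/2$. By Corollary 4 and Lemma 5, some $M_j$ has metrics with $1-\varepsilon\le\sec\le4+\varepsilon$ for every $\varepsilon>0$.

Berger [B2] proved that, for even $n$ and sufficiently small $\varepsilon$ depending on $n$, a simply connected $n$-manifold with such a metric is homeomorphic to $S^n$ or diffeomorphic to a CROSS. This is a contradiction.

(3) Suppose there are $(\kappa_j,4)$-pinched counterexamples $M_j$ with $\kappa_j\to4$. The densities tend to zero by Lemma 1, and $\operatorname{inj}M_j\ge\pi/2$ by (I). By Lemma 5, some $M_j$ has a strictly $\frac14$-pinched metric. By [BS1], or Hamilton's theorem if $n=3$, it is diffeomorphic to $S^n$. This is a contradiction. ∎
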